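\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\bf Continuous Reductions to $E_0$ as Continuous Embeddings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the orbit relation of a continuous action of a countable group on a zero-dimensional Polish space embeds continuously into $E_0$ as soon as it has a continuous reduction to $E_0$. This answers a question of Kang and Jackson. We also characterize the orbit relations that embed continuously into $E_0$ as the increasing unions of $F_\sigma$ equivalence relations with finite classes, and we obtain continuous embeddings for all actions, free or not, of a class of groups which includes the solvable Baumslag--Solitar groups.
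\end{abstract}

\section{Introduction}

The relation $E_0$ of eventual equality on $2^\N$ is the simplest Borel equivalence relation that is not smooth. By a theorem of Dougherty, Jackson and Kechris \cite{DJK}, a countable Borel equivalence relation is hyperfinite if and only if it has a Borel reduction to $E_0$, if and only if it has a Borel embedding into $E_0$. Weiss's question, whether Borel actions of countable amenable groups are hyperfinite, can therefore be asked in any of these three forms.

Our subject is the continuous version of this theory, for actions on zero-dimensional spaces. Continuity is in general a real restriction on a reduction, see \cite{Thomas}. Continuous embeddings into $E_0$ were constructed by Boykin and Jackson \cite{BJ} for actions of $\Z$, by Gao and Jackson \cite{GJ} for the shift actions of $\Z^d$, and by Schneider and Seward \cite{SS} for free actions of locally nilpotent groups. Recently Kang and Jackson \cite{KJ} treated all actions of $\Z^d\times L$, with $L$ locally finite, and the free actions of finite continuous asymptotic dimension. They also formulated the continuous forms of Weiss's question and asked \cite[Question 2.13]{KJ} whether the form about reductions is equivalent to the form about embeddings. The Borel proof does not carry over, since it relies on transversals, and these need not be $F_\sigma$ (Example \ref{dyadic}). The general criterion of \cite{KJ}, that the relation be a lower limit of clopen finite relations, is sufficient for an embedding but fails already for the shift action of $\Z$.

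We answer this question positively, for every countable group. On a Polish space the answer holds action by action: a continuous reduction to $E_0$ yields a continuous embedding. In fact a piecewise continuous homomorphism to $E_0$ with smooth fibers is enough. In particular every smooth orbit relation embeds continuously into $E_0$. The proof rests on a necessary and sufficient condition for the existence of an embedding and on a gluing principle along countably many closed sets. The same tools show that, for a group with countably many subgroups, the embedding problem for arbitrary actions reduces to the problem for free actions of subquotients. This gives continuous embeddings for all actions of virtually polycyclic groups and of the groups $BS(1,n)$. We do not decide whether embeddings exist for all amenable groups.

Here is the plan of the paper. Section 2 collects definitions and some simple facts about relations covered by finitely many group elements. Section 3 characterizes the relations that embed continuously into $E_0$. In Section 4 we prove the gluing principle and the main theorem, and then turn to actions which are not free.

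\section{Orbit Relations and Elementary Relations}

Throughout, $G$ is a countable group acting by homeomorphisms on a zero-dimensional Polish space $X$. We write $E_G$ for the orbit relation, $\Delta$ for the diagonal, $G_x$ for the stabilizer of $x$ and $\Fix(g)$ for the set of fixed points of $g$. For $R\subseteq X\times X$ we put $R[x]=\{y:(x,y)\in R\}$, and $R^n$ is the $n$-fold composition. Let $E_0^n$ be the relation on $2^\N$ of agreement at all coordinates $i\geq n$. It is closed, its classes have $2^n$ points, and $E_0=\bigcup_nE_0^n$.

\begin{definition}
Let $E$ and $F$ be equivalence relations on $X$ and $Y$. A map $f:X\to Y$ is a homomorphism if $xEy$ implies $f(x)Ff(y)$, a reduction if the converse also holds, and an embedding if it is an injective reduction. We write $\ker f=\{(x,y):f(x)=f(y)\}$. The relation $E$ is smooth if $E=\ker\theta$ for a Borel map $\theta:X\to2^\N$.
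\end{definition}

We will have to restrict orbit relations to subsets that are not invariant, so we work in a slightly larger class.

\begin{definition}
An equivalence relation on $X$ is admissible if it is $F_\sigma$ and contained in $E_G$. An equivalence relation on a topological space is embeddable if it has a continuous embedding into $E_0$.
\end{definition}

\begin{example}
The relation $E_G$ is admissible. If $E$ is admissible and $Y\subseteq X$ is closed, then $E^Y=(E\cap(Y\times Y))\cup\Delta$ is admissible.
\end{example}

\begin{example}\label{dyadic}
Let $\Z$ act on $2^\N$ by the odometer, and let $F$ identify $w01^\infty$ with $w10^\infty$ for each finite word $w$. Then $F$ is closed and admissible, and its classes have at most two points. It has no $F_\sigma$ transversal. Indeed, a transversal has countable complement, so an $F_\sigma$ one would contain a cylinder by Baire's theorem, and every cylinder contains two related points.
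\end{example}

A subset of $X$ is \emph{ambiguous} if it is both $F_\sigma$ and $G_\delta$. The ambiguous sets form a $G$-invariant algebra containing the closed sets. We use two standard properties of zero-dimensional Polish spaces, see \cite{Kechris}. Every $F_\sigma$ set is a countable disjoint union of closed sets, and every continuous $\{0,1\}$-valued function on a closed set extends continuously to $X$. We also fix a continuous injection of $X$ into $2^\N$ and pull back the lexicographic order. This gives a linear order on $X$ for which $\{(x,y):x<y\}$ is open, and $\min$ always refers to it.

\begin{definition}
A relation $R\subseteq X\times X$ is elementary if
$$R=\bigcup_{g\in K}\{(x,gx):x\in D_g\}$$
for a finite set $K\subseteq G$ and ambiguous sets $D_g$. A map is elementary if its graph is.
\end{definition}

\begin{remark}\label{calculus}
Elementary relations are $F_\sigma$ and have finite sections. They are stable under finite unions, compositions, inverses, and intersection with $D\times D'$ for ambiguous $D$ and $D'$. A closed subset of an elementary relation is elementary. If $R$ is elementary, the sets $\{x:|R[x]|\leq n\}$ are ambiguous and the partial map $x\mapsto\min R[x]$ is elementary. This is because they are described by finitely many conditions of the forms $x\in D_g$, $gx=g'x$ and $gx<g'x$. The kernel of an elementary map is elementary.
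\end{remark}

By a \emph{graph} we mean a reflexive symmetric relation on $X$.

\begin{proposition}\label{graphs}
\begin{enumerate}
\item[(i)] If $E_1\subseteq E_2\subseteq\cdots$ are admissible, there are closed elementary graphs $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ with $\Gamma_m\subseteq E_m$ and $\bigcup_m\Gamma_m=\bigcup_mE_m$.
\item[(ii)] Let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ be elementary graphs contained in an equivalence relation $E$. There are elementary equivalence relations $B_1\subseteq B_2\subseteq\cdots\subseteq E$ such that every finite connected component of every $\Gamma_m$ lies in a $B_n$-class for some $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each $E_i$ is a union of closed sets $C_{i,j}$, $j\geq1$, each contained in the graph of one element of $G$. Let $\Gamma_m$ be the union of $\Delta$, the sets $C_{i,j}$ with $i,j\leq m$, and their inverses.

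(ii) Let $Z_{m,n}$ be the set of points whose $\Gamma_m$-component has at most $n$ elements. It equals $\{x:|\Gamma_m^n[x]|\leq n\}$, so it is ambiguous, and for $x\in Z_{m,n}$ the component is $\Gamma_m^n[x]$. Put
$$B_n=\Delta\cup\bigcup_{m\leq n}\big(\Gamma_m^n\cap(Z_{m,n}\times X)\big).$$
Two components, for the same or for different $m$, are either disjoint or nested. Hence $B_n$ is an equivalence relation, and the remaining assertions are clear.
\end{proof}

\section{Relations on a zero-dimensional space that embed continuously into $E_0$.}

In \cite[Theorem 2.23]{KJ}, following \cite{GJ} and \cite{SS}, an embedding is built from a sequence of clopen finite relations. The next result replaces clopen by $F_\sigma$ and asks for an increasing sequence, and the condition then becomes necessary as well. To pass to closed relations we restrict a generating partial map to larger and larger closed sets. This device is used in \cite{EGG} to show that the relation attached to a partial action of $\Z$ on the Cantor set is approximately proper.

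\begin{proposition}\label{char}
For an admissible relation $E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is embeddable;
\item[(ii)] $E$ is an increasing union of $F_\sigma$ equivalence relations with finite classes;
\item[(iii)] $E$ is an increasing union of elementary equivalence relations.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h$ is a continuous embedding, the relations $(h\times h)^{-1}(E_0^n)$ are closed, have finite classes and increase to $E$. So (i) implies (ii). Applying the two parts of Proposition \ref{graphs} in turn, we see that (ii) implies (iii).

Now let $\Delta=A_0\subseteq A_1\subseteq\cdots$ be elementary equivalence relations with union $E$. We construct an embedding in three steps.

\medskip
\noindent\emph{Step 1: a closed filtration.} Put $s_n(x)=\min A_n[x]$ and $T_n=\{x:s_n(x)=x\}$. The sets $T_n$ are ambiguous and decrease from $T_0=X$. If $x\in T_{n-1}\setminus T_n$, we say that $x$ has level $n$ and set $\tau(x)=s_n(x)\in T_n$. Then $\tau(x)$ has a higher level than $x$, or lies outside the domain of $\tau$. In particular $\tau$ has no periodic points. Since $s_n(x)=s_n(s_{n-1}(x))$, each $s_n(x)$ is an iterate of $x$ under $\tau$. Therefore $xEy$ if and only if $\tau^a(x)=\tau^b(y)$ for some $a,b\geq0$.

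Partition the domain of $\tau$ into closed sets $P_1,P_2,\ldots$, possibly empty, such that all points of $P_i$ have the same level $\ell(i)$ and $\tau$ agrees on $P_i$ with an element $g_i\in G$. Given $(x,y)\in E$, take the least $a$ such that $\tau^a(x)=\tau^b(y)$ for some $b$, which is then unique. The \emph{type} of $(x,y)$ is the pair of lists $(i_1,\ldots,i_a)$, $(j_1,\ldots,j_b)$ defined by
$$\tau^{r-1}(x)\in P_{i_r},\qquad \tau^{r-1}(y)\in P_{j_r}.$$
Levels increase strictly along each list. If $a,b\geq1$ then $i_a\neq j_b$, because $\tau$ is injective on each $P_i$ and $a$ is minimal.

Conversely, suppose that a pair $(x,y)$ follows these two lists and that $\tau^a(x)=\tau^b(y)$. If its two forward orbits met earlier, we would have $a,b\geq1$ and $\tau^{a-1}(x)=\tau^{b-1}(y)$, whence $i_a=j_b$. So $(x,y)$ has the given type. It follows that the pairs of a given type form a closed subset of the graph of one element of $G$.

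Let $F_m$ be the equivalence relation generated by the restriction of $\tau$ to $P_1\cup\cdots\cup P_m$. It consists of the pairs whose type has all its entries at most $m$, and there are only finitely many such types. Thus
$$\Delta=F_0\subseteq F_1\subseteq\cdots,\qquad \bigcup_mF_m=E,$$
and both $F_m$ and $F_{m+1}\setminus F_m$ are closed. Moreover $F_m$ is covered by the graphs of finitely many elements of $G$. Hence its classes are finite, and the $F_m$-saturation of a closed set is closed.

\medskip
\noindent\emph{Step 2: separation.} We claim that any two disjoint closed $F_m$-invariant sets $C_0,C_1$ are separated by a clopen $F_m$-invariant set. Start with the function $u$ on $C_0\cup C_1$ that equals $0$ on $C_0$ and $1$ on $C_1$. Go through the indices $i\leq m$ in order of non-increasing level. At index $i$, first extend $u$ continuously to the union of its current domain and $g_iP_i$, and then put $u(x)=u(g_ix)$ for $x\in P_i$.

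This is consistent. The set $P_i$ misses the other sets $P_j$. It also misses $g_jP_j$ whenever $\ell(j)\geq\ell(i)$, since then $g_jP_j\subseteq T_{\ell(i)}$. So $P_i$ meets the previous domain only in $C_0\cup C_1$, where the two definitions agree by invariance. At each stage $u$ is continuous on a closed set. A continuous $\{0,1\}$-valued extension of the final $u$ to $X$ is $F_m$-invariant, and the claim follows.

In particular, since $(X\times X)\setminus F_k$ is Lindel\"of, for each $k$ there are clopen $F_k$-invariant sets $U_{k,0},U_{k,1},\ldots$ which together separate all pairs outside $F_k$.

\medskip
\noindent\emph{Step 3: the embedding.} We define continuous $F_m$-invariant maps $h_m:X\to\N$, $m\geq0$, such that
\begin{enumerate}
\item[(a)] $h_m(x)\neq h_m(y)$ whenever $(x,y)\in F_{m+1}\setminus F_m$;
\item[(b)] if $k\leq m$ and $h_j(x)=h_j(y)$ for $k\leq j\leq m$, then no $U_{k,l}$ with $l\leq m$ separates $x$ from $y$.
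\end{enumerate}
Suppose that $h_j$ has been defined for $j<m$, and let $C$ be an $F_m$-class. Choose open neighborhoods $V_c$ of the points $c\in C$ on which the maps $h_j$, $j<m$, and the characteristic functions of the sets $U_{k,l}$, $k,l\leq m$, are constant. Take them so small that every $V_c\times V_{c'}$ misses the closed set $F_{m+1}\setminus F_m$. The saturation of $X\setminus\bigcup_cV_c$ is closed and misses $C$. By Step 2 there is a clopen $F_m$-invariant set $O_C$ with $C\subseteq O_C\subseteq\bigcup_cV_c$. Countably many of these sets, say $O_0,O_1,\ldots$, cover $X$. Let $h_m(x)$ be the least $i$ with $x\in O_i$.

If $h_m(x)=h_m(y)$, then $x\in V_c$ and $y\in V_{c'}$ for two points $c,c'$ of the same $F_m$-class. This gives (a). Under the hypothesis of (b) we also have $h_j(c)=h_j(c')$ for $k\leq j<m$. Applying (a) for $j=m-1,\ldots,k$ in turn, we get $cF_kc'$. So $U_{k,l}$ does not separate $c$ from $c'$, and hence does not separate $x$ from $y$. This gives (b).

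By invariance and (b), we have $xF_ky$ if and only if $h_j(x)=h_j(y)$ for all $j\geq k$. Send $x$ to the characteristic function of $\{(j,h_j(x)):j\in\N\}\subseteq\N\times\N$. After identifying $\N\times\N$ with $\N$, this is a continuous reduction of $E$ to $E_0$. It is injective because $F_0=\Delta$.
\end{proof}

\begin{remark}\label{restrict}
If $E$ is admissible and $Y$ is closed, the restriction $E|Y$ is embeddable if and only if $E^Y$ is. Indeed, an embedding of $E|Y$ writes it as an increasing union of closed relations with finite classes, and adding $\Delta$ to these gives condition (ii) for $E^Y$.
\end{remark}

\section{Continuous reductions as continuous embeddings.}

In this section we turn a continuous reduction into a continuous embedding. The argument follows a decreasing sequence of closed sets on which no embedding exists, and so we first need to know how embeddings on closed sets can be put together.

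\begin{definition}
Let $E$ be admissible. A closed set $Y\subseteq X$ is tame (for $E$) if $E|Y$ is embeddable, and wild otherwise.
\end{definition}

Closed subsets of tame sets are tame, and wild sets are nonempty. In the next proof an increasing sequence of finite relations is obtained by composing selectors, a familiar method in the Borel theory, see \cite{DJK} and \cite{CJMST}. The point is to do so without ever asking whether a class meets a given closed set, since that question does not define an ambiguous set.

\begin{proposition}\label{glue}
Let $E$ be admissible, let $N_1,N_2,\ldots$ be tame closed sets, and let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots\subseteq E$ be elementary graphs. Suppose that whenever an $E$-class misses every $N_k$, any two of its points lie in a common finite component of some $\Gamma_m$. Then $E$ is embeddable.
\end{proposition}

\begin{proof}
Let $B_n$ be given by Proposition \ref{graphs}(ii), and put $b_n(x)=\min B_n[x]$. By Remark \ref{restrict} and Proposition \ref{char}, each $E^{N_k}$ is an increasing union of elementary equivalence relations $R^k_n$. Put $r^k_n(x)=\min R^k_n[x]$, and note that $r^k_n$ maps $N_k$ into itself. Finally, write $E$ as an increasing union of elementary graphs $\Lambda_n$.

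We define elementary maps $\phi_n:X\to X$ with $x\,E\,\phi_n(x)$ for all $x$, starting from $\phi_0=\mathrm{id}$. Given $\phi_{n-1}$ and $x\in X$, put $z=\phi_{n-1}(x)$ and
$$V_n(x)=\{z\}\cup\bigcup\{\Lambda_n[c]:\phi_{n-1}(c)=z\}.$$
This is a finite subset of the class of $x$. If it misses $N_1,\ldots,N_n$, set $\phi_n(x)=b_n(z)$. Otherwise let $k$ be the least index such that it meets $N_k$, and set
$$\phi_n(x)=\begin{cases}r^k_n(z)&\text{if }z\in N_k,\\ \min(V_n(x)\cap N_k)&\text{if }z\notin N_k.\end{cases}$$
By Remark \ref{calculus}, $\phi_n$ is elementary. Since $\phi_n(x)$ depends only on $z$, the relations $\ker\phi_n$ form an increasing sequence of elementary equivalence relations contained in $E$. By Proposition \ref{char}, it remains to see that $xEy$ implies $\phi_n(x)=\phi_n(y)$ for some $n$.

Suppose first that the class of $x$ misses every $N_k$. Then the first rule applies at every stage, so $x\,B_n\,\phi_n(x)$ and $y\,B_n\,\phi_n(y)$ for all $n\geq1$. For large $n$ we have $xB_ny$, and then $\phi_n(x)=b_n(x)=b_n(y)=\phi_n(y)$.

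Otherwise, let $k$ be the least index such that the class meets $N_k$, say at $w$. Choose $p\geq k$ such that $(x,w),(y,w)\in\Lambda_p$. At every stage $n\geq p$ the index selected for $x$ and for $y$ is $k$. Hence $\phi_p(x)\in N_k$, and $\phi_n(x)=r^k_n(\phi_{n-1}(x))$ for $n>p$. By induction $\phi_n(x)=r^k_n(\phi_p(x))$ for $n>p$, and the same holds for $y$. The points $\phi_p(x)$ and $\phi_p(y)$ are $R^k_n$-related for large $n$, and then $\phi_n(x)=\phi_n(y)$.
\end{proof}

\begin{corollary}\label{glue2}
Let $E$ be admissible, let $Y$ be closed, and let $N_1,N_2,\ldots$ be tame closed subsets of $Y$. Let $Z$ be the union of the classes of $E|Y$ that miss every $N_k$. If $E|Z$ is embeddable, then $Y$ is tame. In particular, a closed set which is a countable union of tame sets is tame.
\end{corollary}

\begin{proof}
Let $h$ be a continuous embedding of $E|Z$, and put $S_m=(h\times h)^{-1}(E_0^m)$. Write $E^Y$ as an increasing union of closed elementary graphs $\Lambda_m$, and let $\Gamma_m=\Delta\cup(\Lambda_m\cap\overline{S_m})$, the closure being taken in $X\times X$. Since $S_m$ is closed in $Z\times Z$ and $Z$ is $E^Y$-invariant, the $\Gamma_m$-component of a point of $Z$ lies in its $S_m$-class, which is finite. Every pair in $E|Z$ belongs to some $\Gamma_m$, and the $E^Y$-classes outside $Y$ are singletons. So Proposition \ref{glue} applies to $E^Y$.
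\end{proof}

The next proof is the Glimm--Effros construction of a copy of $E_0$ (see \cite{HKL}), carried out with wild closed sets.

\begin{theorem}\label{finiteindex}
Let $E_1\subseteq E_2\subseteq\cdots$ be admissible relations with union $E$, and let $F\subseteq E$ be a smooth admissible relation. If each class of each $E_m$ meets only finitely many $F$-classes, then $E$ is embeddable.
\end{theorem}

\begin{proof}
Fix a complete compatible metric on $X$. We first show that for every wild set $Y$, finite set $K\subseteq G$ and $\varepsilon>0$, there are $g\in G$ and a wild set $Y'\subseteq Y$ such that
\begin{enumerate}
\item[(1)] $gY'\subseteq Y$ and $Y'\cap gY'=\emptyset$;
\item[(2)] $(x,gx)\in F$ for all $x\in Y'$;
\item[(3)] $kY'$ and $kgY'$ have diameter less than $\varepsilon$ for all $k\in K$.
\end{enumerate}
For each $g\in G$ the set
$$W_g=\{x\in Y: gx\in Y,\ gx\neq x,\ (x,gx)\in F\}$$
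is $F_\sigma$. It is therefore a countable union of closed sets satisfying (1)--(3). Suppose that all these closed sets, for all $g$, are tame. A class of $E^Y$ that misses all of them contains no two distinct $F$-related points, so it meets each $E_m$-class in a finite set. By Proposition \ref{graphs}(i) there are increasing elementary graphs $\Gamma_m\subseteq E_m^Y$ with union $E^Y$, and their components in such a class are finite. Proposition \ref{glue} then shows that $Y$ is tame, a contradiction.

Now assume that $E$ is not embeddable, so that $Y_0=X$ is wild. Given $Y_n$ and $g_0,\ldots,g_{n-1}$, write $g_{a,n}=g_0^{a_0}\cdots g_{n-1}^{a_{n-1}}$ for $a\in2^\N$. Apply the above to $Y_n$, the finite set $\{g_{a,n}:a\in2^\N\}$ and $\varepsilon=2^{-n}$, to obtain $g_n$ and $Y_{n+1}$. For each $a$ the closed sets $g_{a,n}Y_n$ are nonempty and decreasing, and their diameters tend to $0$. Let $\pi(a)$ be their common point. By (1), the map $\pi:2^\N\to X$ is injective, and it is continuous by (3).

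If $a$ and $b$ agree from the coordinate $n$ on, then $g_{a,n}^{-1}g_{a,m}=g_{b,n}^{-1}g_{b,m}$ for all $m\geq n$. Hence $g_{a,n}^{-1}\pi(a)=g_{b,n}^{-1}\pi(b)$, and we call this point $z$. It lies in $Y_n$. When $g_{a,n}$ is applied to $z$ one factor at a time, the factor $g_j^{a_j}$ acts on a point of $Y_{j+1}$. By (2) we get $zF\pi(a)$, and similarly $zF\pi(b)$. So $\pi$ is a homomorphism from $E_0$ to $F$.

Write $F=\ker\theta$ with $\theta$ Borel. Then $\theta\circ\pi$ is $E_0$-invariant, so it is constant almost everywhere by Kolmogorov's zero--one law. As $\pi$ is injective, some $F$-class is uncountable. This is impossible, because $F\subseteq E_G$.
\end{proof}

Call a map on $X$ \emph{piecewise continuous} if $X$ is a countable union of closed sets on each of which the map is continuous. We come to the main theorem.

\begin{theorem}\label{main}
Let a countable group $G$ act continuously on a zero-dimensional Polish space $X$, and let $E$ be the orbit relation, or any $F_\sigma$ subequivalence relation of it. The following are equivalent:
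\begin{enumerate}
\item[(i)] $E$ has a continuous embedding into $E_0$;
\item[(ii)] $E$ has a continuous reduction to $E_0$;
\item[(iii)] there is a piecewise continuous homomorphism $f$ from $E$ to $E_0$ such that $E\cap\ker f$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If $f$ is a continuous reduction, then $E\cap\ker f=\ker f$ is smooth, so (ii) implies (iii).

Given $f$ as in (iii), put $F=E\cap\ker f$ and $E_m=E\cap(f\times f)^{-1}(E_0^m)$. The preimage of a closed set under $f\times f$ is $F_\sigma$, so these relations are admissible. The $E_m$ increase to $E$. On an $E_m$-class $f$ takes at most $2^m$ values, so that class meets at most $2^m$ classes of $F$. Theorem \ref{finiteindex} now gives (i).
\end{proof}

The question of Kang and Jackson is stated for spaces that need not be Polish. It has a positive answer in that generality, for one group at a time.

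\begin{corollary}
For a countable group $G$, consider the orbit relations of all its continuous actions on zero-dimensional second countable Hausdorff spaces. They all have continuous reductions to $E_0$ if and only if they all have continuous embeddings into $E_0$.
\end{corollary}

\begin{proof}
Assume that they all have continuous reductions. By Theorem \ref{main}, the orbit relation of the shift on the compact space $2^{\N\times G}$ is embeddable. Any other action, on a space with clopen basis $\{U_n\}_{n\in\N}$, embeds equivariantly into this shift by $x\mapsto(1_{U_n}(g^{-1}x))_{n,g}$, as in \cite[Lemma 1.1]{KJ}. The converse is trivial.
\end{proof}

\begin{corollary}
Every smooth admissible relation is embeddable. Any two non-smooth admissible relations that have continuous reductions to $E_0$ embed continuously into each other.
\end{corollary}

\begin{proof}
For the first assertion take $f$ constant in Theorem \ref{main}(iii). For the second, recall from \cite{HKL} that $E_0$ embeds continuously into every non-smooth Borel equivalence relation on a Polish space.
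\end{proof}

For a single action, the assumption that the space is Polish cannot be dropped.

\begin{example}
Let $G$ be the free group on two generators. Its shift action on $2^G$ is not hyperfinite, see \cite{DJK}. Let $G$ act on $2^\N\times2^G$ through the second factor. List as $(D_t,h_t)$, $t\in2^\N$, all the pairs consisting of a $G_\delta$ subset of this product and a continuous map from that subset to $2^\N$.

For each $t$ there is an orbit $O_t\subseteq2^G$ such that either $\{t\}\times O_t\not\subseteq D_t$, or $h_t$ does not map $\{t\}\times O_t$ injectively into one $E_0$-class. Otherwise, pulling back the relations $E_0^n$ by $h_t(t,\cdot)$ and intersecting with the orbit relation would show that the shift is hyperfinite.

On $X'=\bigcup_t\{t\}\times O_t$ the orbit relation is the kernel of the first projection. Listing each coordinate of $t$ infinitely often, we get a continuous reduction to $E_0$. A continuous embedding would extend continuously to a $G_\delta$ set containing $X'$ by Kuratowski's theorem \cite{Kechris}. It would thus be a restriction of some $h_t$, against the choice of $O_t$.
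\end{example}

Our last topic is the passage from free actions to arbitrary ones. For the shift actions of $\Z^d$ this is done in \cite{GJ} by a reverse induction on stabilizers. Corollary \ref{glue2} allows a similar argument for groups which may have infinite ascending chains of subgroups. We write $N_G(H)$ for the normalizer of $H$.

\begin{proposition}\label{nonfree}
Let $G$ have only countably many subgroups. Suppose that for every subgroup $H$, every free continuous action of $N_G(H)/H$ on a zero-dimensional Polish space has an embeddable orbit relation. Then every continuous action of $G$ on a zero-dimensional Polish space has an embeddable orbit relation.
\end{proposition}

\begin{proof}
Let $E=E_G$. The set $X_H=\{x:G_x=H\}$ is $G_\delta$, and $E|X_H$ is the orbit relation of a free action of $N_G(H)/H$. So $E|X_H$ is embeddable. Applying Corollary \ref{glue2} to the sets $Y\cap\Fix(g)$, $g\notin H$, we obtain:
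\begin{quote}
$(*)$ if $Y$ is wild and $H$ fixes $Y$ pointwise, then $Y\cap\Fix(g)$ is wild for some $g\notin H$.
\end{quote}

Call $(Y,H)$ a wild pair if $Y$ is closed and nonempty, every nonempty relatively clopen subset of $Y$ is wild, and $Y\cap X_H$ is dense in $Y$. We claim that every wild set $Y_1$ contains the first member of a wild pair. Let $Y_2$ be obtained from $Y_1$ by removing all its tame relatively clopen subsets. The removed set is a countable union of tame sets, so $Y_2\neq\emptyset$ by Corollary \ref{glue2}. If $V\subseteq X$ is clopen and $V\cap Y_2$ is tame, the same corollary shows that $V\cap Y_1$ is tame, so that $V\cap Y_2=\emptyset$. Hence every nonempty relatively clopen subset of $Y_2$ is wild. As there are countably many subgroups, Baire's theorem gives an $H$ such that $Y_2\cap X_H$ is dense in one of these subsets. This proves the claim.

Suppose now that $X$ is wild. Then the set $\mathcal H$ of subgroups occurring in wild pairs is nonempty. Let $(Y,H)$ be a wild pair and let $K\subseteq G\setminus H$ be finite. By density, $H$ fixes $Y$ pointwise. A point of $Y\cap X_H$ has a relatively clopen neighborhood $Y'\subseteq Y$ in which no element of $K$ has a fixed point. By $(*)$ and the claim, there are $g\notin H$ and a wild pair $(Y'',H'')$ with $Y''\subseteq Y'\cap\Fix(g)$. The group $H''$ is the stabilizer of a point of $Y''$, so it contains $H$ and $g$, and it misses $K$.

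Thus $\mathcal H$ has no isolated points in $2^G$. Its closure is a nonempty perfect set consisting of subgroups, and so $G$ has uncountably many subgroups, a contradiction.
\end{proof}

To apply this we need two known results on free continuous actions on zero-dimensional second countable Hausdorff spaces. By \cite[Section 10]{CJMST}, such an action has finite dynamic (or continuous) asymptotic dimension when the group has a finite normal series whose quotients are finite or torsion-free abelian of finite rank. By \cite[Theorems 2.35 and 2.23]{KJ}, a free action of finite continuous asymptotic dimension has an embeddable orbit relation.

\begin{corollary}
Let $G$ be virtually polycyclic, or let $G=BS(1,n)=\Z[1/n]\rtimes\Z$ with $n\geq2$. Then the orbit relation of every continuous action of $G$ on a zero-dimensional second countable Hausdorff space embeds continuously into $E_0$.
\end{corollary}

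\begin{proof}
It suffices to treat the shift on $2^{\N\times G}$, so we check the hypotheses of Proposition \ref{nonfree}. The results just quoted cover the free actions of virtually polycyclic groups and of $BS(1,n)$. Actions of locally finite groups are covered by Proposition \ref{char}(ii).

If $G$ is virtually polycyclic, its subgroups are finitely generated and its subquotients are virtually polycyclic, so we are done.

Let $G=BS(1,n)$ and $A=\Z[1/n]$. A nonzero subgroup of $A$ contains some $m\Z$ with $m\geq1$. The group $A/m\Z$ is the sum of a finite group and finitely many Pr\"ufer groups for distinct primes, so it has countably many subgroups. Hence so does $A$. Each subgroup $H$ of $G$ is generated by $H\cap A$ and one more element, so $G$ has countably many subgroups too.

Put $N=N_G(H)$. If $H$ is trivial, then $N/H=G$. If $H\not\subseteq A$, some element of $H$ acts on $A$ as multiplication by $n^k$ with $k\geq1$, and taking commutators gives $(n^k-1)(N\cap A)\subseteq H\cap A$. So $N/H$ has a torsion abelian subgroup of finite index, and is locally finite. Finally, let $H$ be a nonzero subgroup of $A$. If $N=A$, then $N/H$ is torsion abelian, hence locally finite. Otherwise $n^kH=H$ for some $k\geq1$. Then $H$ is a nonzero ideal of the ring $A$, so it has finite index in $A$, and $N/H$ is virtually cyclic.
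\end{proof}

\begin{remark}
In the Borel setting, a countable increasing union of smooth countable relations is hyperfinite \cite{DJK}. Theorem \ref{finiteindex} gives the continuous analogue when the terms have finite index over one smooth admissible relation. We do not know whether an admissible relation that is an increasing union of closed equivalence relations is always embeddable.
\end{remark}

\end{document}
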